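\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\mk}{\mathrm{mark}}

\title{Bayesian Decision Making is Hard on Every Connected Network\\ Except the Complete One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify undirected networks by the complexity of Bayesian voting. Agents receive conditionally independent signals about a binary state and repeatedly tell their neighbors which state they find more likely. Signals are specified by their cumulative distribution functions, as in the polynomial-time algorithm of Mossel and Tamuz for the complete graph. We prove that on \emph{every} other connected graph, held fixed, computing a vote is PSPACE-complete. Three agents on a path suffice, and so does one missing link in a complete graph. The hardness holds on a signal profile whose probability is exponentially close to one. We also prove an unconditional separation: a vote in round $t$ takes polynomially many evaluations of the distribution functions on the complete graph, and $2^{\Omega(t)}$ evaluations on every other connected graph. Thus transitivity, which H\k{a}z{\l}a, Jadbabaie, Mossel and Rahimian showed to be sufficient for tractability, is also necessary among undirected networks.
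\end{abstract}

\noindent\emph{Keywords:} observational learning, group decision making, computational complexity, dichotomy theorems, average-case hardness.

\section{Introduction}

A group that votes, hears the votes, and votes again is a basic object in social learning. In the model of \citet{GK03}, each member starts with private evidence about an unknown state and sees only the votes of her neighbors in a network. In every round she votes for the state that Bayes' rule makes more likely. Much is known about where this process ends \citep{GK03,RSV09,MST14}. Whether the members can carry it out is a separate question.

There are answers at two extremes. \citet{MT13} showed that the votes are easy to compute on the complete graph, even for continuous signals. \citet{HJMR21} showed that they are NP-hard to compute in general, and later PSPACE-hard \citep{HJMR19}. These hardness proofs build a large network out of the instance being encoded. They say nothing about a network chosen in advance, such as a star, a ring, or a committee in which two members do not hear each other. \citet{HJMR21} note this limitation and ask which further network structures admit efficient algorithms. \citet{MT13} also pose efficient computation beyond the complete graph as an open problem.

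We answer this question for undirected networks and general signal structures. There are no further tractable networks.

\subsection{Our contributions}

We fix the graph and let the signal distributions and the number of rounds grow. The state is binary, the prior is uniform, and all agents have the same utility.

Our main result is a \emph{dichotomy} (Theorem~\ref{thm:main}). If the graph is a disjoint union of cliques, votes can be computed in polynomial time. For every other graph the problem is PSPACE-complete. Intractability therefore needs neither a large group nor a specially designed network. It is present as soon as two agents with a common neighbor do not observe each other.

The hardness concerns \emph{typical signals} (Theorem~\ref{thm:typical}). The hard vote is cast after a history that occurs with probability $1-2^{-M}$, where $M$ is the number of variables of the encoded formula. \citet{HJMR21} asked for hardness on average over signals on some network. We obtain it on every network that is not a union of cliques.

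We also prove an \emph{unconditional lower bound} (Theorem~\ref{thm:query}). An algorithm with oracle access to the distribution functions needs $2^{\Omega(t)}$ queries to compute a vote in round $t$. On a fixed graph this is tight up to the constant in the exponent and a factor of the signal length (Theorem~\ref{thm:alg}).

Our instances have agent-specific signal distributions, and the beliefs in them are exponentially close to $1/2$. Section~\ref{sec:hard} discusses both features.

\subsection{Related work}

The closest works are the three cited above. \citet{HJMR21} prove NP-hardness on networks of growing size and give a polynomial-time algorithm for \emph{transitive} networks, in which an agent observes everyone whom her neighbors observe. An undirected network is transitive exactly when it is a union of cliques. \citet{HJMR19} obtain PSPACE-hardness, again on growing networks and for unlikely histories. Both papers use binary signals and show that even very confident beliefs are hard to compute, so their results and ours complement each other. Our way of accessing signal distributions, and the algorithm for cliques, come from \citet{MT13}.

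Other positive results restrict the signals or the horizon. \citet{KT13} compute votes on trees of degree $d$ in time $2^{O(td)}$ for a fixed signal alphabet. \citet{MOT16} treat Gaussian signals with revealed beliefs. \citet{Aar05} simulates a noisy two-agent protocol. \citet{Liu26} shows that even a single Bayesian decision is hard when the signal is described by a sampling circuit. That source of hardness is absent here, since a distribution function makes one agent's problem trivial.

Our construction draws on several known ideas. Prolonging a Bayesian dialogue by states that are eliminated one at a time goes back to \citet{GP82}, and \citet{GP23} use it to rationalize arbitrary dialogues under general information structures. Offsetting one signal by an opposite one is a device of \citet{HJMR21}. Like \citet{HJMR19}, we reduce from quantified Boolean formulas \citep{SM73} viewed as games. The new ingredient is a way to create private, correlated information on a fixed graph from independent one-dimensional signals, and to keep it from leaking through the other agents.

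\section{The Bayesian Group Decision Model}\label{sec:model}

Let $G$ be an undirected graph on $n$ agents, and let $\mathcal N(i)$ be the set of neighbors of $i$, not including $i$. The state $\theta$ is uniform on $\{-1,+1\}$. Agent $i$ receives a signal $s_i\in\{0,\dots,2^{L_i}-1\}$ with law $\PP_{i,\theta}$ of full support. Signals are independent given $\theta$, and we call $\omega=(s_1,\dots,s_n)$ a \emph{profile}. The graph and the signal laws are common knowledge.

At each time $t=0,1,\dots$ every agent votes $+$ or $-$. Her \emph{history} consists of her neighbors' votes before time $t$. She votes $+$ if, given her signal and history, $\theta=+1$ has probability greater than $1/2$. Otherwise she votes $-$. All votes are thus functions of $\omega$. Her \emph{information set} at time $t$ is the set of profiles that give her the same signal and history.

Signals are listed in nondecreasing order of the likelihood ratio $\PP_{i,+}(s)/\PP_{i,-}(s)$. They are specified by the distribution functions
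\[
F_{i,\theta}(s)=\PP_{i,\theta}(s_i\le s),
\]
whose values are dyadic rationals. This is the finite-precision version of the model of \citet{MT13}, who assume access to the distribution functions of the log-likelihood ratio.

\begin{problem}[GROUP-DECISION$(G)$]
Given Boolean circuits for the functions $F_{i,\theta}$, an agent, her signal, and her history up to time $t$, determine her vote at time $t$. It is promised that the circuits describe a signal structure as above and that the signal and history can occur.
\end{problem}

In the \emph{query version} the circuits are replaced by an oracle, and we count only oracle calls.

\section{Hardness on Every Non-Transitive Network}\label{sec:hard}

A graph fails to be a union of cliques exactly when it has an \emph{induced path} $a$--$b$--$c$, that is, $b$ is adjacent to $a$ and $c$, and these two are not adjacent.

\begin{theorem}[Dichotomy]\label{thm:main}
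Let $G$ be any fixed undirected graph. If $G$ is a disjoint union of cliques, then GROUP-DECISION$(G)$ is solvable in polynomial time. Otherwise it is PSPACE-complete.
\end{theorem}

The upper bounds are in Section~\ref{sec:alg}. The lower bound holds in a stronger form.

\begin{theorem}[Typical Signals]\label{thm:typical}
There is a polynomial-time algorithm with the following property. Its input is a graph with an induced path $a$--$b$--$c$ and a quantified Boolean formula $\Phi$ with $M$ variables. It outputs a signal structure, a time $t=O(M)$, and a signal and a history for $a$, such that:
\begin{enumerate}
\item[(i)] with probability at least $1-2^{-M}$, agent $a$ has this signal and this history at time $t$;
\item[(ii)] given them, she votes $-$ at time $t$ if and only if $\Phi$ is true.
\end{enumerate}
\end{theorem}

\begin{theorem}[Unconditional Lower Bound]\label{thm:query}
Let $G$ have an induced path $a$--$b$--$c$, let $N\ge1$, and let $t=12N+6$. Consider signal structures with $O(N)$-bit signals and probabilities of $\mathrm{poly}(n,N)$ bits. Every randomized algorithm that computes the vote of $a$ at time $t$ with probability at least $2/3$ on all such structures makes at least $2^N/3$ queries on one of them.
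\end{theorem}

\begin{proof}[Proof sketch of Theorems~\ref{thm:typical} and~\ref{thm:query}]
The full proofs are in Appendices~\ref{app:constr}--\ref{app:final}.

We make the signals so weak that the model is effectively linear. The agents hold independent numbers $x_i$, and each votes the sign of her conditional expectation of $X=\sum_i x_i$. Each $x_i$ is a sum of rare bits of rapidly decreasing sizes. Typically all bits are off and $X=0$, but nobody knows this, and each vote is driven by the most influential bit that the voter has not yet ruled out.

Suppose that $b$ owns a positive bit and her neighbor owns a negative one. Each then votes for the sign of the other's bit, and thereby shows that her own is off. A smaller pair with the signs reversed takes over in the next round. This makes the votes alternate for as long as we wish. Profiles with $X\ne0$ eventually break the alternation and are discarded by everyone.

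Once every six rounds, the bits that one end of the path has not ruled out cancel almost exactly. Her vote then reveals a very small \emph{digit} of her own signal. Agent $b$ owns a digit of the same size and opposite sign. By continuing to alternate, $b$ certifies that the two digits are equal without announcing their value. The other neighbors of the speaker also see the digit and must not pass it on. Each of them owns one of the bits in the cancellation and knows that it is off, so her expectation stays much further from zero than the digit can move it. This works whatever the rest of the graph looks like.

After $2N$ such blocks, $a$ knows a string $v\in\{0,1\}^N$, agent $c$ knows a string $w\in\{0,1\}^N$, and $b$ knows both. Now tilt the law of $b$'s later bits very slightly when the pair $(v,w)$ is \emph{marked}. At her next moment of near indifference, the vote of $a$ tells whether $(v,w')$ is marked for some $w'$ that is still possible. One such step computes an OR of $2^N$ bits, which gives Theorem~\ref{thm:query}. Strings with a positive answer break the alternation and are publicly eliminated. Alternating such steps between $a$ and $c$ solves a game by backward induction, which gives Theorem~\ref{thm:typical}.
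\end{proof}

We next discuss what the theorems do and do not say.

\subsection{Worst-Case and Average-Case Inputs}

Fix a graph with an induced path. Suppose that a randomized polynomial-time algorithm computed votes correctly with probability $2/3$ for every signal structure, where the probability is over its coins \emph{and} the signals. By Theorem~\ref{thm:typical} we would have PSPACE $=$ BPP. Thus the graph is arbitrary and the signals are random. The signal distributions are chosen by the reduction.

\subsection{Size of the Signal Spaces}

On a fixed graph some parameter must grow. If the signal laws are listed as tables, the elimination algorithm of \citet{HJMR21} runs in polynomial time for fixed $n$. Rich signals are therefore necessary for any hardness result on a fixed graph. They are not sufficient, since the same descriptions are easy to process on a clique. Our distributions differ between agents, and we do not prove hardness for identically distributed signals.

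\subsection{Beliefs Near Indifference}

The hard votes are cast by agents whose beliefs are within $2^{-\mathrm{poly}}$ of $1/2$. Our theorems concern exact Bayesian behavior, which is what the positive results of \citet{MT13} and \citet{HJMR21} compute. They do not rule out efficient rules that lose a small amount of utility.

\section{Algorithms}\label{sec:alg}

The following bounds complete Theorem~\ref{thm:main} and complement Theorem~\ref{thm:query}. Part (i) is the algorithm of \citet{MT13}, and part (iii) is observed by \citet{HJMR21}. We include the short proofs for our input model. Let $L=1+\max_i L_i$.

\begin{theorem}\label{thm:alg}
A vote at time $t\ge1$ can be computed:
\begin{enumerate}
\item[(i)] in polynomial time and with $O(ntL)$ queries, if $G$ is a union of cliques;
\item[(ii)] with $O(nL2^{nt})$ queries, on any graph;
\item[(iii)] in polynomial space, on any graph.
\end{enumerate}
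\end{theorem}

\begin{proof}
Fix the past votes of $i$ and her neighbors. The set $S$ of signals of the other agents that are consistent with this record does not depend on $s_i$. Agent $i$ votes $+$ exactly when $\PP_{i,+}(s_i)\PP_+(S)>\PP_{i,-}(s_i)\PP_-(S)$, which is a threshold rule in $s_i$. By induction, the signals of $i$ that produce her own votes in a given record form an interval. The profiles that produce a full transcript of all votes therefore form a product of intervals.

On a clique the transcript is public, so $S$ is a single product. Each of the $O(nt)$ thresholds is found by binary search. This proves (i). In general, $S$ is a disjoint union of products, one for each compatible transcript. There are $O(n2^{nt})$ thresholds, and finding them in order of time takes $O(L)$ queries each. This proves (ii). For (iii), enumerate all profiles and compute earlier votes recursively. The recursion has depth $t$ and uses polynomial space at each level.
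\end{proof}

\section{Conclusions and Open Problems}

Among undirected networks, the tractability of exact Bayesian voting is decided by whether some agent has a neighbor who sees someone that she does not. If none does, the computation is a sequence of binary searches. If one does, it is PSPACE-complete, even on typical signals.

Three questions remain. The first is the classification of directed networks, where transitivity is not necessary: on a fixed acyclic graph the votes stop changing after a bounded number of rounds. The second is whether the dichotomy holds for identically distributed signals, or for a natural family such as Gaussian signals with binary votes. The third is whether, on every incomplete connected graph, it is also hard to distinguish beliefs near $0$ from beliefs near $1$ after unlikely histories.

\appendix

\section{The Construction}\label{app:constr}

The construction takes an induced path $a$--$b$--$c$, integers $N\ge1$ and $K>2N$, and predicates $\mk_k(v,w)$ on $\{0,1\}^N\times\{0,1\}^N$ for $2N<k\le K$.

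Let $\Lambda=13N+30$. Let $\eps$ be the largest power of $2$ below $c_0 2^{-N}/(nK)$, where $c_0$ is a sufficiently small absolute constant. We write $u\ll u'$ if $|u|=O(n\eps|u'|)$, and $u\approx u'$ if $u-u'\ll u'$. All implied constants are absolute.

\subsection{Agents and Blocks}

The agents $a$, $c$ and their neighbors are \emph{informed}. Every other agent has only one possible signal. An informed agent other than $b$ is \emph{near} if she is adjacent to $b$, and \emph{far} otherwise. Thus $a$ and $c$ are near, and every far agent is adjacent to $a$ or $c$.

Time is divided into blocks $k=0,\dots,K$. We write $(k,j)$ for the time $6k+j-1$, so the process starts at $(0,1)$, and $(k,6)=(k+1,0)$. Put $\sigma(k,j)=-$ for even $j$ and $\sigma(k,j)=+$ for odd $j$.

Block $k$ has a \emph{speaker} $\alpha$ and a \emph{partner} $\gamma$. They are $(\alpha,\gamma)=(a,c)$ for odd $k$ and $(c,a)$ for even $k$. For $k\ge1$ let $\Rr_k=\mathcal N(\alpha)\setminus\{b\}$. Let $\Rr_0$ consist of all informed agents other than $a,b,c$. Blocks $1,\dots,2N$ are the \emph{data blocks}.

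\subsection{Bits}

Each block contains the bits in Table~\ref{tab:bits}, with two omissions: $Z$ exists only in data blocks, and block $0$ has no $B_0$ or $A$. Sizes and influences in block $k$ are measured in the unit $\eps^{\Lambda k}$, and we use this unit whenever we discuss block $k$. In this unit all later blocks have total size $O(\eps^{\Lambda+1})$.

We call $Y$ and $Z$ \emph{digits} and the other bits \emph{ordinary}. Informally, the trigger time of a bit is when it first changes its owner's vote, and the due time is when it first changes the vote of $b$.

\begin{table}[ht]
\centering
\begin{tabular}{llcllcl}
\toprule
Bit & Owner & Sign & Size & Influence & Trigger & Due\\
\midrule
$B_0$ & $b$ & $-$ & $\eps^{1}$ & $\eps^{26}$ & 0 & 0\\
$A$ & $\alpha$ & $+$ & $\eps^{2}$ & $\eps^{5}$ & 0 & 1\\
$B_1$ & $b$ & $+$ & $\eps^{3}$ & $\approx\eps^{9}$ & 1 & 1\\
$D_1$ & $\gamma$ & $-$ & $\eps^{4}$ & $\eps^{10}$ & 1 & 2\\
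$B_2$ & $b$ & $-$ & $\eps^{6}$ & $\eps^{9}$ & 2 & 2\\
$D_2$ & $\gamma$ & $+$ & $\eps^{7}$ & $\eps^{11}$ & 2 & 3\\
$R_d$ & each $d\in\Rr_k$ & $+$ & $\eps^{8}$ & $\eps^{14}$ & 1 & 3\\
$B_3$ & $b$ & $+$ & $\eps^{12}$ & $\eps^{14}$ & 3 & 3\\
$D_3$ & $\gamma$ & $-$ & $\eps^{13}$ & $\eps^{16}$ & 3 & 4\\
$Y$ & $\alpha$ & $-$ & $\eps^{17}$ & $\eps^{21}$ & & 4, if $Z$ is off\\
$Z$ & $b$ & $+$ & $\eps^{17}$ & $\eps^{26}$ & & 5, if $Y$ is off\\
$B_4$ & $b$ & $-$ & $\eps^{18}$ & $\eps^{20}$ & 4 & 4\\
$D_4$ & $\gamma$ & $+$ & $\eps^{19}$ & $\eps^{22}$ & 4 & 5\\
$B_5$ & $b$ & $+$ & $\eps^{23}$ & $\eps^{25}$ & 5 & 5\\
$D_5$ & $\gamma$ & $-$ & $\eps^{24}$ & $\eps^{26}$ & 5 & 6\\
\bottomrule
\end{tabular}
\caption{The bits of block $k$. An entry $j$ in the last two columns means time $(k,j)$.}\label{tab:bits}
\end{table}

An agent's signal is the list of her bits. Let $x_i$ be the sum of the signed sizes of the bits of $i$ that are on, and let $X=\sum_i x_i$. We define a reference measure $m$, and $\E$ always refers to $m$. Under $m$ a bit $\phi$ is on with probability
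\[
p(\phi)=\iota(\phi)/\mathrm{size}(\phi)\le\eps^2,
\]
where $\iota(\phi)$ is its influence. For $k\ge1$, the influence of $B_1$ is defined by
\begin{equation}\label{eq:balance}
\sum_{\phi\text{ in block }k,\ \phi\notin\{B_0,A,Y\}}\mathrm{sign}(\phi)\,\iota(\phi)=\eps^{\Lambda-1}.
\end{equation}
In block $0$ it is defined by $\E X=0$, so there the sum in \eqref{eq:balance} is $O(\eps^{21})$. In both cases $\iota(B_1)\approx\eps^9$.

The bits are independent, with one modification. Let $v$ and $w$ be the strings of digits $Z$ in the odd and in the even data blocks. If $k>2N$ and $\mk_k(v,w)$ holds, then the influences of both $B_0$ and $B_1$ in block $k$ are lowered by $\eps^{27}$. This does not change the conditional mean of their joint contribution to $x_b$. It involves only bits of $b$, so the agents remain independent under $m$. Write $m_i$ for the marginal of agent $i$.

\subsection{Signals}

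Let $\kappa=\eps^{\Lambda(K+1)}$, in absolute units, and define
\[
\PP_{i,\theta}(s)=m_i(s)\bigl(1+\theta\kappa\,(x_i(s)-\E x_i)\bigr).
\]
These are probability distributions, and the likelihood ratio increases with $x_i$. The \emph{score} of an agent with information set $\I$ is $\E[X\mid\I]$.

\begin{lemma}\label{lem:linear}
If an agent's score exceeds $\kappa^2$ in absolute value, she votes its sign.
\end{lemma}

\begin{proof}
Put $z_i=x_i-\E x_i$. Then $\sum_i z_i=X$ and $\sum_i|z_i|\le1$. Hence
\[
\PP(\theta=+1,\omega)-\PP(\theta=-1,\omega)
=\frac{m(\omega)}2\Bigl(\prod_i(1+\kappa z_i)-\prod_i(1-\kappa z_i)\Bigr)
=m(\omega)\bigl(\kappa X+r(\omega)\bigr)
\]
with $|r(\omega)|\le\kappa^3$. Sum over the information set.
\end{proof}

Every score whose sign we use below has absolute value at least $\kappa$. We apply Lemma~\ref{lem:linear} without further mention.

\begin{lemma}\label{lem:cdf}
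The value $F_{i,\theta}(s)$ can be computed in time $\mathrm{poly}(n,K)$. For $i\neq b$ it does not depend on the predicates. For $i=b$ it requires only their values at the one pair $(v,w)$ contained in $s$.
\end{lemma}

\begin{proof}
Each bit of an agent is larger than all her later bits together. So the order by $x_i$ is lexicographic, after complementing the negative bits. The set $\{s'\le s\}$ is a disjoint union of $\{s\}$ and at most $L_i$ cylinders. Each cylinder $C$ fixes a prefix that agrees with $s$ except in its last bit, and
\[
\PP_{i,\theta}(C)=m_i(C)\bigl(1+\theta\kappa(\E[x_i\mid C]-\E x_i)\bigr).
\]
If the prefix contains no bit of a block $k>2N$, this does not depend on the predicates, because marking preserves conditional means. Otherwise the prefix contains all the digits $Z$ of $s$, and the remaining bits are conditionally independent with known probabilities. All numbers involved are dyadic and of polynomial length.
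\end{proof}

\subsection{Bad Strings and Due Times}

We call $v$ the string of $a$ and $w$ the string of $c$. For $k>2N$, a value of the speaker's string is \emph{bad in block $k$} if it forms a pair marked by $\mk_k$ with some value of the partner's string that was not bad in any earlier block. No string is bad in a block $k\le 2N$. A pair $(v,w)$ \emph{dies} in the first block in which one of its strings is bad.

List the bits by block, and within a block in the order of Table~\ref{tab:bits}. Merge the bits $R_d$ of a block into one \emph{item}, merge $Y$ and $Z$ into one item, and let every other bit be an item. The value of an item is the sum of the signed sizes of its bits that are on. In particular, equal digits cancel. The \emph{leader} of a profile is its first nonzero item. If there is one, then $X$ is $\approx$ its value.

A profile is \emph{doomed in block $k$} if its pair $(v,w)$ dies in block $k$ and all items up to and including $B_4$ of block $k$ vanish. The \emph{due time} $T(\omega)$ is $(k,4)$ in that case. Otherwise it is the due time of the leader, or $\infty$ if there is no leader. Two facts can be read from the table.

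\begin{enumerate}
\item[(F1)] If $\omega$ is not doomed and $T(\omega)<\infty$, then $X$ has sign $\sigma(T(\omega))$.
\item[(F2)] If an item is nonzero, then $T(\omega)$ is at most its due time. The only exception is that $B_4$ can be on with $T(\omega)=(k,5)$ when $Z$ is on and $Y$ is off.
\end{enumerate}

\subsection{The Script}

We prescribe a \emph{script} of votes. At time $t$, agent $b$ votes $-\sigma(t)$, near agents vote $\sigma(t)$, and far agents vote $\sigma(t-1)$. There are four exceptions in each block $k$.
\begin{itemize}
\item The speaker's vote at $(k,1)$ is not prescribed. We call it the \emph{free vote}.
\item A near member of $\Rr_k$ votes $+$ at $(k,0)$ and $-$ at $(k,1)$.
\item A far agent outside $\Rr_k$ with a neighbor in $\Rr_k$ votes $+$ at $(k,1)$.
\item A far agent who is not adjacent to $\gamma$ votes $-$ at $(k,2)$.
\end{itemize}
Uninformed agents are not adjacent to $a$ or $c$, so they see no free votes. The script of such an agent is defined recursively as the vote she casts after seeing only scripted votes. It is arbitrary if that history cannot occur.

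A \emph{deviation} is a vote that differs from the script. Free votes are never deviations. An agent is \emph{on script at time $t$} if neither she nor any neighbor has deviated before $t$. An uninformed agent who is on script does not deviate.

\begin{proposition}\label{prop:main}
The following hold for every profile $\omega$ at all times up to $(K,5)$.
\begin{enumerate}
\item[(a)] An informed agent $i\ne b$ who is on script at time $t$ deviates at $t$ if and only if one of her ordinary bits with trigger time $t$ is on. A speaker who is on script at $(k,1)$ casts the free vote $-$ if and only if $Y$ is on or her string is bad in block $k$.
\item[(b)] The first deviation of $b$ occurs at time $T(\omega)$.
\item[(c)] If $T(\omega)$ is not of the form $(k,4)$, every neighbor of $b$ votes $\sigma(T(\omega))$ at all times after $T(\omega)$. If $T(\omega)=(k,4)$, each of $a$ and $c$ either deviates before $(k,5)$ or votes $-$ at $(k,5)$.
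\item[(d)] If $T(\omega)=(k,3)$ and some bit $R_d$ of block $k$ is on, then $a$ or $c$ deviates at $(k,2)$.
\item[(e)] If $T(\omega)=(k,0)$ and the leader is $D_5$ of block $k-1$, then every member of $\Rr_k$ votes $-$ at $(k,0)$.
\end{enumerate}
\end{proposition}

In (a), the speaker's string is read from her own digits $Y$. It agrees with the digits $Z$ of $b$ whenever she is on script after the data blocks, by (b) and (F2).

\section{Proof of Proposition~\ref{prop:main}}\label{app:proof}

We use induction on time. Assume that all statements hold for votes before time $t$, in all profiles.

\subsection{Consequences of the Induction Hypothesis}

\paragraph{(I1) The earliest deviation.}
Let $\tau(\omega)$ be the minimum of $T(\omega)$ and the trigger times of the ordinary bits that are on and are not owned by $b$. By (a) and (b), nobody deviates before $\min\{\tau(\omega),t\}$. If $\tau(\omega)<t$, the agents who deviate at $\tau(\omega)$ are exactly the owners of such bits with that trigger time, together with $b$ if $T(\omega)=\tau(\omega)$. Each of these bits is due one round after its trigger, except that $R_d$ is due two rounds after.

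\paragraph{(I2) Free votes.}
If $T(\omega)>(k,1)$, then $\tau(\omega)\ge(k,1)$ by (F2). The speaker is then on script at $(k,1)$, and her free vote is determined by the digits as in (a).

\paragraph{(I3) What an agent on script has ruled out.}
Let $i$ be informed and on script at $t$. Put $t^*=t-1$ if $i$ is far, and $t^*=t$ otherwise. Then every profile in her information set has $T\ge t^*$. The only exception is that profiles led by $B_0$ of block $k$ may be present when $t\in\{(k,2),(k,3)\}$ and $i$ is far and not adjacent to $\gamma$.

For $b$ and near agents this is (b). A far agent observes $a$ or $c$. By (c), that neighbor has deviated by time $T+1$, unless her vote at $T+1$ is free. In the latter case $T=(k,0)$ and she is the speaker. If the leader is $D_5$ of block $k-1$, she owns it and deviated at $(k-1,5)$ by (I1). If the leader is $B_0$, she votes $-$ at $(k,3)$ by (c), which is a deviation.

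\paragraph{Conditioning.}
A \emph{past} for block $k$ is an assignment to the bits of earlier blocks in which all items vanish and the pair $(v,w)$ has not died before block $k$. Every profile with $T\ge(k,1)$ has such a past. A \emph{context} for agent $i$ consists of a past, her signal, and one of three events in block $k$: $Y$ is off; $Y$ is on and $Z$ is off; or both are on. Given a context, the undetermined bits of block $k$ are independent. The \emph{base profile} of the context has all undetermined bits off. It has conditional probability $\approx1$, and switching on one ordinary bit $\phi$ of block $k$ gives a profile of conditional probability $\approx p(\phi)$. By (I2), all profiles of a context with $T>(k,1)$ have the same free votes up to block $k$.

Let $u_i$ be the contribution to $x_i$ of the ordinary bits of $i$. Her score is $u_i$ plus her \emph{view} $\E[X-u_i\mid\I]$. If $i\ne b$ is on script at $t$, her bits with trigger time before $t$ are off, by (a).

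\subsection{Proof of (a)}

Let $i\ne b$ be informed and on script at $t$, with information set $\I$.

\paragraph{The first round.}
At $t=(0,1)$ the score is $x_i-\E x_i$. A member of $\Rr_0$ has $\E x_i\approx\eps^{14}$, so she votes $-$ unless $R_i$ is on. The partner has $\E x_\gamma\approx-\eps^{10}$, so she votes $+$ unless $D_1$ is on. The speaker has $\E x_\alpha\approx-\eps^{21}$, so she votes $-$ exactly when $Y$ is on. This is (a).

In later rounds write $t^*=(k,j)$ and distinguish three cases.

\paragraph{Case $j=0$.}
Here $k\geq1$, and $i$ is near with $t=(k,0)$ or far with $t=(k,1)$. By (I3), each profile in $\I$ either is led by $D_5$ of block $k-1$, which we denote $D_5'$, or has a past for block $k$. The owner of $D_5'$ is the current speaker $\alpha$, who deviates at $(k-1,5)$ when it leads.

Suppose first that $i\notin\Rr_k\cup\{\alpha\}$ and, if $i$ is far, that she has no neighbor in $\Rr_k$. Then that deviation cannot have affected her history. For each past compatible with $\I$, switching on $D_5'$ and no other bit unknown to her gives a profile in $\I$. All profiles led by $D_5'$ are negative, and all bits from block $k$ on have total size $\ll\iota(D_5')$. So she votes $-$, as scripted.

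Otherwise $\I$ contains no profile led by $D_5'$. This is immediate for $i\in\Rr_k\cup\{\alpha\}$. For a far agent with a neighbor in $\Rr_k$ it follows from (e), since that neighbor's script at $(k,0)$ is $+$. Given the past, (I1) shows that $\I$ puts no constraint on the other agents' remaining bits, except that $A$ is off if $i$ is a far member of $\Rr_k$. We compute the view from \eqref{eq:balance}.
\begin{itemize}
\item The speaker's view is $\approx-\eps^{26}$ if $Y$ is off and $\approx-\eps^{17}$ if it is on. She votes $-$ unless $A$ is on.
\item A near member of $\Rr_k$, or a far agent outside $\Rr_k$, has view $\approx\iota(A)=\eps^5$. She owns no negative bit in this block and votes $+$.
\item For a far member of $\Rr_k$, the bit $A$ is off and her own term is missing from \eqref{eq:balance}. Her view is $\approx-\eps^{14}$, so she votes $-$ unless $R_i$ is on.
\end{itemize}

\paragraph{Case $j=1$, $i$ near.}
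Here $t=(k,1)$ with $k\ge1$. Every profile in $\I$ has a past for block $k$ and has $B_0$ off. If $i\in\Rr_k\cup\{\alpha\}$, then $A$ is off too. By (I1) there is no other constraint on the remaining bits.

If $i\notin\Rr_k\cup\{\alpha\}$, her view is $\approx\eps^5$. The only negative bit of hers that can outweigh this is $D_1$, when $i=\gamma$, and it does. If $i\in\Rr_k$, her view is $\approx-\eps^{14}$, and she votes $-$ unless $R_i$ is on.

The speaker's score is
\begin{equation}\label{eq:free}
\eps^{\Lambda-1}-\eps^{27}\,m\bigl(\mk_k(v,w)\mid\I\bigr)-\eps^{17}\,\mathbf 1\{Y\text{ on}\}+O(\eps^{\Lambda+1}),
\end{equation}
where the second term is absent for $k\le2N$. For $k>2N$, the partner's strings that occur in $\I$ are exactly those not bad in an earlier block. Indeed, the speaker has seen none of the partner's free votes. Each such string has conditional probability at least $\eps^{13N}/2$, because each of its $N$ pairs of digits takes either matched value with probability at least $p(Y)p(Z)=\eps^{13}$. So the second term of \eqref{eq:free} is zero if the speaker's string is not bad. If it is bad, that term has absolute value at least $\eps^{13N+27}/2\gg\eps^{\Lambda-1}$. This proves the statement about the free vote.

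\paragraph{Case $j=1$, $i$ far.}
Here $t=(k,2)$. The script is $+$ if $i$ is adjacent to $\gamma$ and $-$ otherwise. Her own bits that can be on lie in later blocks. We split $\I$ into three parts and show that each has the scripted sign.

Profiles led by $B_0$ are negative, and by (I3) they occur only if $i$ is not adjacent to $\gamma$. Profiles led by $A$ are positive. They occur only if $i$ is not adjacent to $\alpha$, and then she is adjacent to $\gamma$.

In the remaining profiles nobody deviates before $(k,1)$. Given a context compatible with the free votes she saw, her history says exactly that $R_d$ is off for each $d\in\Rr_k$ among herself and her neighbors, and that $D_1$ is off if she is adjacent to $\gamma$. Let $r$ be the number of these agents $d$. By \eqref{eq:balance}, the conditional mean of $X$ is
\[
\eps^{10}\,\mathbf 1\{i\in\mathcal N(\gamma)\}-r\eps^{14}+O(\eps^{17}).
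\]
This is positive if $i$ is adjacent to $\gamma$. If she is not, then $i\in\Rr_k$, so $r\ge1$ and the mean is negative.

\paragraph{Case $j\in\{2,3,4,5\}$.}
The script is $\sigma(t^*)$. We claim that
\begin{equation}\label{eq:lower}
\sigma(t^*)\,\E[X-u_i\mid\I]\ \ge\ \iota(B_j)/3,
\end{equation}
where $\iota(B_j)=\eps^9,\eps^{14},\eps^{20},\eps^{25}$ for $j=2,3,4,5$.

The exceptional profiles of (I3) can occur only for $j=2$, and they are negative, so they satisfy the bound. Fix a context that contains a profile of $\I$ with $T\ge t^*$. We bound $\E[\sigma(t^*)(X-u_i)\mathbf 1_{\I}\mid\text{context}]$ in three steps.

First, switch on $B_j$ in the base profile. The result has $T=\tau=t^*$. If $i$ is far, the only deviation at $t^*$ is by $b$, whom she does not see. So this profile lies in $\I$, and it contributes at least $\iota(B_j)/2$.

Second, every other profile with $T=t^*$ that is not doomed contributes a nonnegative amount. This follows from (F1), because the ordinary bits of $i$ that are on come after its leader.

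Third, consider profiles that are doomed or have $T>t^*$. By (F2), their contribution in the wrong direction comes from the digits and from other agents' bits that are due after $t^*$. It is $O(\eps^{11})$, $O(\eps^{16})$, $O(\eps^{22})$, $O(\eps^{26})$ for $j=2,3,4,5$. Here the digit item is bounded by $\eps^{17}$ for $j\le3$, contributes at most $\iota(Z)$ in the wrong direction for $j=4$, and vanishes for $j=5$. Each bound is $\ll\iota(B_j)$, which proves \eqref{eq:lower}.

If $i\ne\gamma$, her ordinary bits that can be on lie in later blocks, so she follows the script. Now let $i=\gamma$. She does not see the free vote of block $k$. Hence, given her signal and any past compatible with $\I$, the set $\I$ contains the profile with all other bits off and has conditional probability $\approx1$. Her view is therefore at most a constant times the total influence of the other agents' bits that can be on and uncancelled. By (I3) and (F2) this is
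\[
O(\eps^9),\quad O(n\eps^{14}),\quad O(\eps^{20}),\quad O(\eps^{25})\qquad\text{for }j=2,3,4,5.
\]
For $j=5$ we used that $Y$ and $B_4$ can be on only together with $Z$. The sizes of $D_j$ are $\eps^7,\eps^{13},\eps^{19},\eps^{24}$, so she deviates if $D_j$ is on. If it is off, she follows the script: $D_{j+1}$ has the scripted sign, and all her later bits have total size $\ll\iota(B_j)$. This completes the proof of (a).

\subsection{Proof of (b)}

Let $T(\omega)\ge t=(k,j)$. Then $b$ has not deviated before $t$, and every profile in her information set $\I$ has $T\ge t$. We show that she deviates at $t$ if and only if $T(\omega)=t$.

\paragraph{Agent $b$ is on script.}
In $\I$, no ordinary bit of another agent with due time at most $t$ is on. For due times before $t$ this is (F2). If a bit due at $t$ were on, then $a$ or $c$ would have deviated at $t-1$, by (I1) or (d).

Among the other agents' ordinary bits due after $t$, the most influential is $A$ for $j=0$ and $D_j$ for $j\ge1$. It has sign $-\sigma(t)$, which is her scripted vote. By (I1), the base profile of any context meeting $\I$ lies in $\I$, and it remains there when this bit is switched on. So the ordinary bits of the others contribute $\approx-\sigma(t)\mu_j$ to her score, with $\mu_j$ as follows.
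\[
\begin{array}{l|cccccc}
j & 0&1&2&3&4&5\\ \hline
\mathrm{size}(B_j) & \eps^{1}&\eps^{3}&\eps^{6}&\eps^{12}&\eps^{18}&\eps^{23}\\
\mu_j & \eps^{5}&\eps^{10}&\eps^{11}&\eps^{16}&\eps^{22}&\eps^{26}\\
\mathrm{size}(B_{j+2}) & \eps^{6}&\eps^{12}&\eps^{18}&\eps^{23}& &
\end{array}
\]
Her bit $B_{j+1}$ has the scripted sign. For $j\le3$ the digit item is at most $\eps^{17}\ll\mu_j$. So for $j\le3$ she deviates exactly when $B_j$ is on, that is, when $T(\omega)=t$.

Let $j\in\{4,5\}$, and suppose that the speaker's string is not bad in block $k$. By (I2), the free vote told $b$ the value of $Y$, so she knows the digit item. If it is zero, she deviates exactly when $B_j$ is on, as before. If it is nonzero, it is the leader and she votes its sign. A negative value makes her deviate at $(k,4)$. A positive value makes her follow the script at $(k,4)$ and deviate at $(k,5)$. In each case she deviates exactly when $T(\omega)=t$.

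Finally, suppose that the speaker's string is bad in block $k$. Then $T(\omega)\le(k,4)$, so $j=4$ and $T(\omega)=t$. The free vote was $-$ regardless of $Y$, and block $k$ has no $Z$. So $Y$ contributes $\approx-\eps^{21}$ to her score. This outweighs $\mu_4=\eps^{22}$ and the size $\eps^{23}$ of $B_5$. She votes $-$, which is a deviation.

\paragraph{Agent $b$ is not on script.}
Then every profile in $\I$ has a deviation before $t$. By (I1), it has a bit on that is not owned by $b$ and has trigger time before $t$. If $j\ne2$, then (F2) gives $T=t$, and the profile is not doomed. By (F1) all profiles in $\I$ have sign $\sigma(t)$, so $b$ deviates.

If $j=2$, the bit is $D_1$ or some $R_d$. Agent $b$ knows whether $D_1$ is on from the partner's vote at $(k,1)$, and she knows $B_2$. If either is on, all profiles in $\I$ have $T=t$ and are negative, so she deviates. If both are off, all profiles in $\I$ have $T=(k,3)$ and are positive, so she follows the script.

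\subsection{Proof of (c), (d) and (e)}

\paragraph{Part (c).}
After time $T(\omega)$, a neighbor of $b$ has seen the first deviation of $b$. By (b), all profiles in her information set $\I$ have the same due time. If this time is not of the form $(k,4)$, none of them is doomed, and (F1) gives the claim.

Let $T(\omega)=(k,4)$ and $t=(k,5)$, and let $i\in\{a,c\}$ have made no deviation so far. Let $\Delta$ be the set of profiles in $\I$ whose pair $(v,w)$ dies in block $k$ and in which all items before $B_4$ of block $k$ vanish. Profiles in $\I\setminus\Delta$ are not doomed, so they are negative.

In a profile of $\Delta$ nobody deviates before $(k,4)$, and $b$ deviates at $(k,4)$ whatever the value of $B_4$. So switching $B_4$ changes no vote up to $(k,4)$. Switching $D_4$ changes only the partner's vote at $(k,4)$. The speaker does not see this vote, and if $i$ is the partner then $D_4$ is off. Conditioned on $\Delta$, therefore, $B_4$ is on with probability $p(B_4)$ and $D_4$ with probability at most $p(D_4)$. If $\Delta$ is nonempty, this gives
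\begin{equation}\label{eq:doomed}
\E[X\mid\Delta]\le-\eps^{20}+\eps^{22}+O(\eps^{23})<0.
\end{equation}
So $i$ votes $-$.

\paragraph{Part (d).}
Let $t=(k,2)$, and let $i\in\{a,c\}$ be adjacent to $d$. By (I1), the first deviations in $\omega$ occur at $(k,1)$ and are made by the owners of the bits $R$ that are on. All profiles in the information set of $i$ have $T\ge(k,2)$. Given a context, her history fixes the bits $R$ of her neighbors and puts no constraint on the other undetermined bits. Her score is at least $\eps^8-O(\eps^9)>0$. She votes $+$, which is a deviation.

\paragraph{Part (e).}
Let $t=(k,0)$ and $d\in\Rr_k$. We use the bits and the unit of block $k'=k-1$, whose partner $\gamma'$ is the speaker of block $k$. In $\omega$, agent $d$ has seen exactly one deviation, by $\gamma'$ at $(k',5)$. The argument for (I3) shows that $\gamma'$ deviates before $(k',5)$ whenever $T<(k',4)$. So every profile in the information set $\I$ of $d$ has $T\ge(k',4)$. Also $D_4$ is off in $\I$: if it were on, (I1) would make $\gamma'$ deviate at $(k',4)$, unless $D_3$ had made her deviate earlier.

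Profiles with $T=(k',4)$ occur in $\I$ only if $d$ is far. Define $\Delta\subseteq\I$ as in part (c), for block $k'$. Switching $B_4$ in a profile of $\Delta$ changes no vote up to $(k',5)$, except possibly that of $b$ at $(k',5)$, which $d$ does not see. So \eqref{eq:doomed} holds. The other profiles with $T=(k',4)$ are negative by (F1).

In the profiles of $\I$ with $T\ge(k',5)$ nobody deviates before $(k',5)$, so $D_5$ is on. For each context that meets this part, the base profile with $D_5$ switched on lies in $\I$. The positive bits that can be on and uncancelled are $B_5$, $Z$ and bits of later blocks. Hence the conditional mean of $X$ is at most $-\eps^{24}/2+O(\eps^{25})<0$. So $d$ votes $-$.

This completes the induction. \qed

\section{Proofs of Theorems~\ref{thm:typical} and~\ref{thm:query}}\label{app:final}

In both proofs $K$ is odd, so $a$ is the speaker of block $K$. The predicates will make neither of the strings $v=0^N$ and $w=0^N$ bad before block $K$.

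Let $\omega_0$ be the profile with all bits off. There are $O(nK)$ bits, so $\omega_0$ has probability at least $(1-O(nK\eps^2))(1-\kappa)^n\ge1-2^{-N}$. Moreover $T(\omega_0)\ge(K,4)$. By Proposition~\ref{prop:main} and (I1), nobody deviates in $\omega_0$ before $t=(K,1)=6K$. All neighbors of $a$ are informed and cast no free votes, so her history is given explicitly by the script. By part (a),
\begin{equation}\label{eq:answer}
a\text{ votes }-\text{ at time }6K\text{ in }\omega_0
\quad\Longleftrightarrow\quad v=0^N\text{ is bad in block }K.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
After adding dummy variables, which increases $M$ by at most a constant factor, we may assume
\[
\Phi=\exists z_1\forall z_2\cdots\exists z_{M-1}\forall z_M\ \psi(z_1,\dots,z_M)
\]
with $M$ even. Deciding such formulas is PSPACE-complete \citep{SM73}.

A \emph{position} is a binary string $z$ of length at most $M$. A position of length $M$ is \emph{winning} if $\psi(z)$ holds. A shorter position is winning if at least one of $z0$ and $z1$ is not winning. Then $\Phi$ is true exactly when the empty position is winning.

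Let $N=M+1$ and $K=3N$. Encode the empty position by $0^N$ and any other position $z$ by $0^{M-|z|}1z$. Positions of even length are encoded as values of $v$, and positions of odd length as values of $w$. Block $k=K-\ell$ treats the positions of length $\ell$, for $\ell=M,\dots,0$. Its speaker is $a$ exactly when $\ell$ is even. The predicates are as follows.
\begin{itemize}
\item For $\ell=M$, mark $(v,w)$ if $v$ encodes a position $z$ of length $M$ with $\psi(z)$ true, and $w=0^N$.
\item For $\ell<M$, mark a pair if the speaker's string encodes a position $z$ of length $\ell$ and the partner's string encodes $z0$ or $z1$.
\end{itemize}
The string $w=0^N$ is never bad, and the code of a position can be bad only in the block for its length. By downward induction on length, it is bad there exactly when the position is winning. By \eqref{eq:answer}, agent $a$ votes $-$ at time $6K=O(M)$ if and only if $\Phi$ is true. The predicates are computable in polynomial time, so Lemma~\ref{lem:cdf} yields the circuits.
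\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Let $K=2N+1$, so that $6K=12N+6$. For a set $S\subseteq\{0,1\}^N$, let $\mk_K(v,w)$ hold when $v=0^N$ and $w\in S$. The signal and history of $a$ in $\omega_0$ do not depend on $S$. By \eqref{eq:answer}, she votes $-$ exactly when $S$ is nonempty. By Lemma~\ref{lem:cdf}, each oracle answer depends on the membership in $S$ of at most one string, which is determined by the query.

Suppose that an algorithm makes at most $q$ queries, and run it with $S=\emptyset$. Some string $w$ is involved in a query with probability at most $q/2^N$. The output distributions for $S=\emptyset$ and $S=\{w\}$ are then within $q/2^N$ in total variation. Correctness requires a distance of at least $1/3$, so $q\ge2^N/3$.
\end{proof}

The likelihood ratio of each signal in this family does not depend on $S$. The same bound therefore holds for an oracle that evaluates the distribution functions of the log-likelihood ratio at arbitrary real points, as in \citet{MT13}.

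\end{document}
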